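\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\exptime}{\textsf{EXPTIME}}
\newcommand{\twoexptime}{\textsf{2-EXPTIME}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\blank}{\textsc{b}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\sel}{\mathrm{sel}}

\title{Testing Finite Algebras for Primality or a Mal'cev Term\\
is \exptime-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite algebra is primal if its basic operations generate all operations on
its universe. Primality and the existence of a Mal'cev term or of a majority
term can be decided in exponential time, and matching lower bounds have been
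missing. We prove that all three problems are \exptime-complete. More
generally, testing an idempotent strong Mal'cev condition is either trivial or
\exptime-complete, even for algebras with a single binary operation. The proof
encodes the pseudo-derivations of an alternating Turing machine as terms, and
yields an algebra that is either primal or has no idempotent term operations
besides the projections.
\end{abstract}

\section{Introduction}

A finite algebra is \emph{primal} if every operation on its universe can be
obtained by composing its basic operations. The standard example is $\{0,1\}$
with the operation \textsc{nand}. Recognizing such complete sets of operations
is a classical question of many-valued logic. Criteria were given by Post
\cite{Post41} for two elements and by Rosenberg \cite{Ros70} in general. Weaker
forms of expressiveness are described by \emph{Mal'cev conditions}, which ask
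for terms obeying given identities. For instance, a \emph{Mal'cev term} $p$ and
a \emph{majority term} $h$ must satisfy
\[
p(x,y,y)\approx p(y,y,x)\approx x,
\qquad\qquad
h(y,x,x)\approx h(x,y,x)\approx h(x,x,y)\approx x .
\]
Groups have the Mal'cev term $xy^{-1}z$, and an algebra has a Mal'cev term
exactly when it generates a congruence permutable variety \cite{Mal54}.
Conditions of this kind are the usual means of classifying varieties of
algebras.

All these properties can be tested in exponential time from the operation
tables. Deciding whether a \emph{given} operation is a term operation is
\exptime-complete, a result due to Friedman and proved in \cite{BJS99}; see
also \cite{Koz08}. Starting from this problem, Freese and Valeriote \cite{FV09}
proved \exptime-completeness for congruence distributivity, congruence
modularity and several other conditions, and Horowitz \cite{Hor13} extended
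their method. It applies to conditions that can be met by operations returning
either one fixed argument or a default value. Mal'cev and majority operations
are not of this form. Their complexity was left open in \cite{FV09}, where both
tests are shown to be polynomial for idempotent algebras. Willard's lectures
\cite{Wil08} also raise the question for primality. To the best of our
knowledge, the three problems have remained open.

We show that they are \exptime-complete. In fact, it is \exptime-hard to
distinguish primal algebras from algebras whose only idempotent term operations
are the projections. From this we obtain the complexity of \emph{every}
idempotent strong Mal'cev condition, and lower bounds that match the algorithms
of Kazda and Zhuk \cite{KZ21} for cube terms and near unanimity terms. We also
show that primality of $N$-element algebras over a suitable fixed signature
takes time $2^{\Theta(N)}$, and that primality is \twoexptime-complete when the
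operations are given by circuits.

Our presentation of computations follows the lower bound of Echenim, Iosif and Peltier
for entailment in separation logic \cite{EIP20}. They describe an alternating
Turing machine by its \emph{pseudo-derivations}, which are trees that record
actions but no tape contents. The machine rejects if and only if each such tree
is faulty at some tape position, and this position can be guessed and checked
on its own. For us, the pseudo-derivations are terms and the guessed position
is the value of a variable. Coordinatewise simulations of computations are also
used in \cite{BJS99,Koz08}. The additional difficulty here is that a primal
algebra cannot have an absorbing error value, so the operations must be able to
overwrite the evidence of a fault. Our contribution is an operation that can
output any element, but cannot output a whole configuration unless it is given
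the whole initial one.

\section{Finite Algebras and Term Operations}

We identify $\Z_n$ with $\{0,\dots,n-1\}$. An \emph{algebra}
$\alg A=(A;f_1,\dots,f_k)$ consists of a finite nonempty set and finitely many
\emph{basic operations} on it. All operations have positive arity. A
\emph{groupoid} is an algebra with exactly one basic operation, which is
binary. Unless stated otherwise, an algebra is given by its operation tables,
and hardness refers to polynomial-time many-one reductions.

A \emph{term operation} of $\alg A$ is an operation defined by a term built
from variables and basic operations. If elements of $A$ may also occur in the
term as constants, we speak of a \emph{polynomial operation}. Variables define
the \emph{projections}. An operation $f$ is \emph{idempotent} if
$f(a,\dots,a)=a$ for all $a\in A$. It \emph{preserves} a relation
$\rho\subseteq A^n$ if, applied coordinatewise to tuples of $\rho$, it always
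yields a tuple of $\rho$.

\begin{definition}
An algebra with at least two elements is \emph{primal} if every operation on
its universe is a term operation, and \emph{functionally complete} if every
operation is a polynomial operation. It is \emph{quasiprimal} if the
\emph{discriminator}, which maps $(x,y,z)$ to $z$ if $x=y$ and to $x$
otherwise, is a term operation.
\end{definition}

The discriminator is a Mal'cev operation. Hence each of the three properties
implies the existence of a Mal'cev polynomial operation, which is idempotent
and is not a projection.

We shall need one family of primal algebras. For $N\ge2$, define a binary
operation on $\Z_N$ by
\[
s_N(x,z)=\begin{cases}(x+1)\bmod N&\text{if $z=0$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:sheffer}
The groupoid $(\Z_N;s_N)$ is primal.
\end{lemma}
\begin{proof}
Applying $s_N(\cdot,z)$ to $x$ exactly $N$ times gives a term operation
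$\sel(x,z)$, equal to $x$ if $z=0$ and to $0$ otherwise. Since $\sel(x,x)=0$
and $s_N(x,0)=x+1$, all constant operations and all translations are term
operations. For $b\in\Z_N^l$, the term operation
\[
\chi_b(x_1,\dots,x_l)=\sel(\dots\sel(\sel(1,x_1-b_1),x_2-b_2)\dots,x_l-b_l)
\]
equals $1$ at $b$ and $0$ elsewhere. If $h$ is an $l$-ary term operation and
$a\in\Z_N$, then $\sel(h-a,\chi_b)+a$ takes the value $a$ at $b$ and agrees
with $h$ elsewhere. Changing one value at a time, we obtain every $l$-ary
operation.
\end{proof}

\subsection{Mal'cev Conditions}

A \emph{strong Mal'cev condition} $\Sigma$ is a finite set of identities. An
algebra \emph{satisfies} $\Sigma$ if the function symbols of $\Sigma$ can be
interpreted by term operations so that the identities hold. We call $\Sigma$
\emph{idempotent} if it implies $f(x,\dots,x)\approx x$ for each of its symbols
$f$. We call it \emph{trivial} if it can be satisfied by projections on a set
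with at least two elements, in which case every algebra satisfies it.

\begin{definition}
An \emph{idempotent Mal'cev condition} is a disjunction of one or more,
possibly infinitely many, idempotent strong Mal'cev conditions. It is
\emph{proper} if none of the disjuncts is trivial and some finite algebra with
at least two elements satisfies one of them.
\end{definition}

A condition that is not proper holds either for all finite algebras or only for
those with one element, so there is nothing to test.

\begin{example}\label{ex:conditions}
Having a Mal'cev term and having a majority term are proper idempotent strong
conditions. So are having a \emph{minority} term and having a \emph{Pixley}
term, that is, a Mal'cev term with $p(x,y,x)\approx y$ and with
$p(x,y,x)\approx x$, respectively.

A \emph{near unanimity} term has arity at least $3$ and returns $x$ whenever
all its arguments but one equal $x$. A \emph{cube} term $t$ satisfies, for each
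argument position, an identity $t(\dots)\approx x$ whose arguments are among
$x,y$, with $y$ in that position. When the arity is not fixed, the existence of
such terms gives two proper idempotent conditions with infinitely many
disjuncts. \hfill$\blacksquare$
\end{example}

\section{Problems Decidable in Exponential Time}

We begin with the upper bounds. For primality we use an elementary criterion,
in the spirit of the classical completeness arguments, because it gives the
right exponent.

\begin{lemma}\label{lem:criterion}
Let $\alg A$ be an algebra with two distinct elements $0$ and $1$. Then
$\alg A$ is primal if and only if both of the following hold:
\begin{enumerate}
\item every map from a set of at most four points of $A^2$ to $A$ extends to a
binary term operation;
\item $A$ belongs to the least family $\mathcal F$ of subsets of $A$ that
contains $\{0,1\}$, and contains $f(X_1\times\dots\times X_\kappa)$ whenever
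$f$ is a $\kappa$-ary basic operation and $X_1,\dots,X_\kappa\in\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
``$\Rightarrow$'' The first condition is clear. By induction on terms, the
image of $\{0,1\}^l$ under an $l$-ary term operation is contained in a member
of $\mathcal F$. For large $l$, some operation maps $\{0,1\}^l$ onto $A$.

``$\Leftarrow$'' Using diagonal points in (1), we can prescribe up to four
values of a unary term operation. Given $a\ne b$, choose a unary term operation
$h$ with $h(a)\neq h(b)$ whose range is as small as possible. If the range had
a third element, we could shrink it by composing with a term operation that
fixes $h(a)$ and $h(b)$ and sends this element to $h(a)$. So the range has two
elements, and after one more composition it is $\{0,1\}$. Thus the
$\{0,1\}$-valued term operations separate the points of $A^l$, for each $l$. By
(1), some term operation restricts to \textsc{nand} on $\{0,1\}$. It follows
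that all $\{0,1\}$-valued operations are term operations.

Suppose that, for each $i$, all operations with values in $X_i$ are term
operations. Choosing preimages pointwise, any operation with values in
$f(X_1\times\dots\times X_\kappa)$ can be written $f(h_1,\dots,h_\kappa)$,
where $h_i$ has values in $X_i$. Hence the property passes to all members of
$\mathcal F$, including $A$.
\end{proof}

\begin{theorem}\label{thm:upper}
Primality and functional completeness of an $N$-element algebra with arities at
most $\kappa$ can be decided in time $2^{O(\kappa N)}$ times a polynomial in
the input size. These two properties, quasiprimality, every fixed strong
Mal'cev condition, and the existence of cube terms and of near unanimity terms
can be tested in \exptime.
\end{theorem}
\begin{proof}
Condition (1) of Lemma~\ref{lem:criterion} is checked in polynomial time, by
computing the $2$-generated subalgebras of $\alg A^4$. The family $\mathcal F$
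is obtained in at most $2^N$ rounds, each examining at most $2^{\kappa N}$
tuples of sets per operation. For functional completeness, we first add all
constant unary operations.

For fixed $l$, there are at most $N^{N^l}$ term operations of arity $l$, and
closing the projections under the basic operations lists them in exponential
time. We can then look for the discriminator, or try all interpretations of the
symbols of a fixed strong condition. The bound for cube terms is proved in
\cite{KZ21}. As recalled there, an algebra has a near unanimity term if and
only if it has a cube term and generates a congruence distributive variety, and
the latter property is in \exptime\ \cite{FV09}.
\end{proof}

\section{Alternating Turing Machines}

It is convenient to treat existential and universal steps uniformly.

\begin{definition}
An \emph{alternating Turing machine} is a tuple $M=(Q,\Gamma,R,q_0,q_f)$, where
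$Q$ is a finite set of states containing $q_0$ and $q_f$, $\Gamma$ is a finite
alphabet containing the blank $\blank$, and $R$ is a finite set of rules. An
\emph{action} is a triple $(q',b,\mu)\in Q\times\Gamma\times\{-1,0,1\}$. A
\emph{rule} is a tuple $(q,a,\alpha_1,\alpha_2)$, where $q\in Q$, $a\in\Gamma$
and $\alpha_1,\alpha_2$ are actions.
\end{definition}

A \emph{configuration} of width $n$ is a triple $C=(q,j,u)$, with state $q$,
head position $j\in\Z_n$ and tape $u:\Z_n\to\Gamma$. For an action
$\alpha=(q',b,\mu)$, we put $C\alpha=(q',j+\mu,u')$, where $u'(j)=b$ and $u'$
agrees with $u$ elsewhere. The rule $(q,a,\alpha_1,\alpha_2)$ \emph{applies} to
$C$ if $C$ has state $q$ and $u(j)=a$. In that case $C\alpha_1$ and $C\alpha_2$
are \emph{successors} of $C$. Reachability is the reflexive and transitive
closure of the successor relation.

The \emph{final} configuration is $F=(q_f,0,\blank^n)$. The \emph{initial}
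configuration on an input $w$ with $|w|\le n$ is $I=(q_0,0,w\blank^{n-|w|})$.

\begin{definition}
A \emph{pseudo-derivation} is a finite tree in which every inner node is
labeled by a rule and has two ordered children. It is a \emph{derivation from}
$C$ if either:
\begin{enumerate}
\item it is a single leaf and $C=F$, or
\item its root is labeled by a rule $(q,a,\alpha_1,\alpha_2)$ that applies to
$C$, and its two subtrees are derivations from $C\alpha_1$ and $C\alpha_2$,
respectively.
\end{enumerate}
A configuration is \emph{accepting} if there is a derivation from it.
\end{definition}

Our pseudo-derivations are slightly more liberal than those of \cite{EIP20}:
besides the tape, they also leave the sequence of states unchecked. We use the
theorem of Chandra, Kozen and Stockmeyer in the following form.

\begin{theorem}[\cite{CKS81}]\label{thm:cks}
Let $S(\ell)\ge\ell+2$ be of the form $P(\ell)$ or $2^{P(\ell)}$, for a
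polynomial $P$ with natural coefficients, and let $L$ be decidable in time
$2^{O(S(\ell))}$. There are a machine $M$ and an integer $\gamma\ge1$ such
that, for every input $w$ and for the width $n=\gamma S(|w|)$:
\begin{enumerate}
\item $w\in L$ if and only if $I$ is accepting, and
\item every configuration with state $q_f$ that is reachable from $I$ equals
$F$.
\end{enumerate}
\end{theorem}

Indeed, by \cite{CKS81}, $L$ is accepted by an ordinary alternating machine in
space $O(S)$. We may assume that it has one tape, that it stays within the
cells $0,\dots,n-1$, and that its universal steps have two branches. A
universal step becomes one rule. An existential step becomes one rule per
choice, with $\alpha_1=\alpha_2$. Instead of accepting, the machine erases the
part of the tape it has used, ends on cell $0$, which it has marked beforehand,
and enters a new state $q_f$ that has no rules.

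\section{The Reduction}

Fix $L$, $M$, $w$ and $n$ as in Theorem~\ref{thm:cks}; note that $n\ge2$. We
build an algebra $\alg A_w$ in which each pseudo-derivation is a term. The
value of a variable $x$ selects the tape position $x\bmod n$, and evaluating
the term checks the pseudo-derivation at this position. One further operation
maps $x$ to $x+1$, provided that the check succeeds. A derivation therefore
gives a cyclic permutation of the universe, and this leads to primality. If
there is no derivation, we must show that no term at all gives a permutation,
except a variable. This includes the terms that do not encode
pseudo-derivations.

\subsection{Configurations Seen from One Position}

A \emph{view} is a triple $v=(q,d,c)\in Q\times\Z_n\times\Gamma$, and $d$ is
its \emph{offset}. The view of a configuration $C=(q,j,u)$ from position
$i\in\Z_n$ is
\[
C[i]=(q,\;i-j,\;u(i)).
\]
The set $V(C)=\{C[i]\mid i\in\Z_n\}$ contains exactly one view of each offset.
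For a view $v=(q,d,c)$ and an action $\alpha=(q',b,\mu)$, let
\[
v\alpha=\begin{cases}(q',d-\mu,b)&\text{if $d=0$,}\\
(q',d-\mu,c)&\text{otherwise.}\end{cases}
\]
A rule $(q,a,\alpha_1,\alpha_2)$ \emph{applies} to the views $(q,d,c)$ such
that $d\ne0$ or $c=a$.

\begin{lemma}\label{lem:views}
Let $C$ be a configuration and $r=(q,a,\alpha_1,\alpha_2)$ be a rule.
\begin{enumerate}
\item $C[i]\alpha=(C\alpha)[i]$, for every position $i$ and action $\alpha$.
\item $r$ applies to $C$ if and only if it applies to $C[i]$ for all $i$.
\item If $r$ applies to $v$ and $v'$, and $v\alpha_1=v'\alpha_1$, then $v=v'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two points follow from the definitions, since $C[i]$ has offset $0$
exactly when $i$ is the head position. In the third, $v$ and $v'$ both have
state $q$, and they have the same offset. If this offset is $0$, both carry the
symbol $a$. Otherwise both carry the symbol of $v\alpha_1$.
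\end{proof}

\subsection{Pseudo-derivations as Terms}

Let $m=n\,|Q|\,|\Gamma|$ be the number of views, and let $N$ be any integer
with $N\ge m+2$. The universe of $\alg A_w$ is $A=\{0,\dots,N-1\}$. We fix a
bijection $\nu:Q\times\Gamma\to\{0,\dots,|Q||\Gamma|-1\}$ and identify the view
$(q,d,c)$ with the element
\[
1+d+n\cdot\nu(q,c).
\]
The views are thus $1,\dots,m$, and $0$ and $N-1$ are two distinct elements
that are not views. For every $a\in A\setminus\{0\}$, put
$\off(a)=(a-1)\bmod n$. If $a$ is a view, then $\off(a)$ is its offset.

The algebra has a basic operation $e$ for the leaves, and a basic operation
$f_r$ for each rule $r=(q,a,\alpha_1,\alpha_2)$:
\begin{align}
e(x,z)&=\begin{cases}F[x\bmod n]&\text{if $z=0$,}\\0&\text{otherwise,}\end{cases}
\label{eq:leaf}\\[1mm]
f_r(y,z)&=\begin{cases}v&\text{if $v$ is a view, $r$ applies to $v$,
$y=v\alpha_1$ and $z=v\alpha_2$,}\\
0&\text{if there is no such view.}\end{cases}\label{eq:rule}
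\end{align}
The operation $f_r$ is well defined by Lemma~\ref{lem:views}(3).

With a pseudo-derivation $\tau$ we associate a term $t_\tau(x,z)$. If $\tau$ is
a leaf, then $t_\tau=e(x,z)$. If $\tau$ has root label $r$ and subtrees
$\tau_1,\tau_2$, then $t_\tau=f_r(t_{\tau_1},t_{\tau_2})$.

\begin{lemma}\label{lem:terms}
Let $\tau$ be a pseudo-derivation and $C$ be a configuration.
\begin{enumerate}
\item $t_\tau(x,z)=0$ whenever $z\neq0$.
\item $\tau$ is a derivation from $C$ if and only if
$t_\tau(x,0)=C[x\bmod n]$ for all $x\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first point follows from (\ref{eq:leaf}) and $f_r(0,0)=0$. We prove the
second by induction on $\tau$. As $N\ge n$, the residue $x\bmod n$ ranges over
all positions. For a leaf, the claim is that $C=F$ if and only if $C[i]=F[i]$
for all $i$, which is clear.

Let $\tau$ have root label $r=(q,a,\alpha_1,\alpha_2)$ and subtrees
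$\tau_1,\tau_2$, and write $i=x\bmod n$. By (\ref{eq:rule}) and
Lemma~\ref{lem:views}(1), we have $t_\tau(x,0)=C[i]$ if and only if $r$ applies
to $C[i]$ and $t_{\tau_k}(x,0)=(C\alpha_k)[i]$ for $k=1,2$. By
Lemma~\ref{lem:views}(2) and the induction hypothesis, this holds for all $x$
if and only if $r$ applies to $C$ and each $\tau_k$ is a derivation from
$C\alpha_k$.
\end{proof}

\begin{example}
Let $n=2$, $\alpha=(q_f,\blank,0)$ and $r=(q,a,\alpha,\alpha)$. Let $\tau$
consist of a root labeled $r$ and two leaves. Then $t_\tau(x,0)$ equals
$(q,0,a)$ for even $x$ and $(q,1,\blank)$ for odd $x$. Hence $\tau$ is a
derivation from $(q,0,a\blank)$. It is not a derivation from $(q,0,aa)$, and
the fault is seen only for odd $x$, that is, at position $1$.
\hfill$\blacksquare$
\end{example}

\subsection{Encoding Membership as Primality}

The last basic operation is
\begin{equation}\label{eq:gate}
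g(x,y)=\begin{cases}(x+1)\bmod N&\text{if $y=I[x\bmod n]$,}\\
0&\text{otherwise,}\end{cases}
\end{equation}
and we let $\alg A_w=(A;e,g,(f_r)_{r\in R})$. Its signature depends only on
$M$. A nonzero value of $g$ determines the second argument:
\begin{equation}\label{eq:key}
g(x,y)=a\ne0\quad\Longrightarrow\quad y=I[\off(a)].
\end{equation}

\begin{lemma}\label{lem:accept}
If $w\in L$, then $\alg A_w$ is primal.
\end{lemma}
\begin{proof}
Let $\tau$ be a derivation from $I$. By Lemma~\ref{lem:terms} and
(\ref{eq:gate}), the value of $g(x,t_\tau(x,z))$ is $(x+1)\bmod N$ if $z=0$,
and it is $g(x,0)=0$ otherwise. So $s_N$ is a term operation, and
Lemma~\ref{lem:sheffer} applies.
\end{proof}

For the other case, call a configuration \emph{dead} if it is reachable from
$I$ and is not accepting. Consider the relation
\[
\rho=\{(a_0,\dots,a_{n-1})\in A^n\mid
\{a_0,\dots,a_{n-1}\}\ne V(C)\text{ for every dead $C$}\}.
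\]
It is invariant under permutations of the coordinates. It contains every tuple
with a repeated entry, and every tuple with an entry that is not a view.

\begin{lemma}\label{lem:invariant}
If $w\notin L$, then every polynomial operation of $\alg A_w$ preserves $\rho$.
\end{lemma}
\begin{proof}
Constant tuples belong to $\rho$ because $n\ge2$, so it suffices to consider a
basic operation $h$. Let $\bar y,\bar z\in A^n$ be such that
$h(\bar y,\bar z)\notin\rho$. We show that $\bar y\notin\rho$ or
$\bar z\notin\rho$. After permuting the coordinates, there is a dead
configuration $C$ with
\[
h(y_i,z_i)=C[i]\ne0\qquad\text{for all $i\in\Z_n$.}
\]
There are three cases.
\begin{itemize}
\item If $h=e$, then $C$ has state $q_f$ by (\ref{eq:leaf}). Since $C$ is
reachable, Theorem~\ref{thm:cks}(2) gives $C=F$. But $F$ is accepting, so this
case does not occur.
\item Let $h=f_r$, with $r=(q,a,\alpha_1,\alpha_2)$. By (\ref{eq:rule}) and
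Lemma~\ref{lem:views}, the rule $r$ applies to $C$, and $y_i=(C\alpha_1)[i]$
and $z_i=(C\alpha_2)[i]$ for all $i$. Both successors are reachable. They are
not both accepting, since $C$ is not. Hence one of them is dead, and the
corresponding tuple is outside $\rho$.
\item If $h=g$, then $z_i=I[\off(C[i])]$ by (\ref{eq:key}). The views of $C$
have all possible offsets, so $\{z_0,\dots,z_{n-1}\}=V(I)$. Since $w\notin L$,
the configuration $I$ is dead, and $\bar z\notin\rho$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:reject}
If $w\notin L$, then every idempotent polynomial operation of $\alg A_w$ is a
projection.
\end{lemma}
\begin{proof}
Suppose that an idempotent operation is defined by a term, possibly with
constants, that is not a variable. Replacing all its variables by $x$, we get a
term $t(x)$ that is not a variable and satisfies $t(a)=a$ for all $a\in A$.
This term is not a constant. Its top symbol is neither $e$ nor any $f_r$, since
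these operations never take the value $N-1$. Hence $t=g(t_1,t_2)$, and
(\ref{eq:key}) gives
\[
t_2(a)=I[\off(a)]\qquad\text{for all $a\ne0$.}
\]
For each $d\in\Z_n$, choose $a_d\ne0$ with $\off(a_d)=d$, taking $a_d=N-1$ when
$d=\off(N-1)$. The tuple $(a_0,\dots,a_{n-1})$ is in $\rho$, because $N-1$ is
not a view. Its image under $t_2$ is $(I[0],\dots,I[n-1])$, which is not in
$\rho$, because $I$ is dead. This contradicts Lemma~\ref{lem:invariant}.
\end{proof}

\subsection{Shrinking the Signature}

In this subsection, $\alg B=(B;f_1,\dots,f_k)$ is an algebra with at least two
elements and $k\ge2$ basic operations, all of them binary.

\paragraph{One binary operation.}
We add a second component that selects the operation to be applied. For $K>k$,
let $G_K(\alg B)$ be the groupoid on $B\times\Z_K$ given by
\[
(b,y)\cdot(b',z)=\begin{cases}
(f_z(b,b'),\ s_K(z,y))&\text{if $y=1$ and $1\le z\le k$,}\\
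(b,\ s_K(z,y))&\text{otherwise.}\end{cases}
\]
For operations $\varphi$ on $B$ and $\psi$ on $\Z_K$ of the same arity,
$\varphi\times\psi$ denotes the operation on $B\times\Z_K$ that acts as
$\varphi$ on the first components and as $\psi$ on the second.

\begin{lemma}\label{lem:groupoid}
{\rm(A)} If $\varphi$ is a term operation of $\alg B$ and $\psi$ is any
operation on $\Z_K$ of the same arity, then $\varphi\times\psi$ is a term
operation of $G_K(\alg B)$.
{\rm(B)} If all idempotent term operations of $\alg B$ are projections, then
every idempotent term operation of $G_K(\alg B)$ restricts to a projection on
$B\times\{0\}$.
\end{lemma}
\begin{proof}
(A) Fix an arity. The second component of a term operation depends only on the
second components of its arguments. By Lemma~\ref{lem:sheffer}, every operation
$\theta$ on $\Z_K$ is the second component of some term operation $u_\theta$.

Suppose that $\varphi\times\psi$ is a term operation, and let $\psi'$ be
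arbitrary. Let $\theta$ be $K-1$ where $\psi$ is $0$, and $0$ elsewhere. Then
\[
(\varphi\times\psi)\cdot u_\theta=\varphi\times0
\qquad\text{and}\qquad
(\varphi\times0)\cdot u_{\psi'-1}=\varphi\times\psi' .
\]
Indeed, in both products we always have $y=0$ or $z=0$, so the first component
is kept. Hence, if $\varphi\times\psi$ is a term operation for one $\psi$, it
is one for all $\psi$. The set of operations $\varphi$ with this property
contains the projections. It is closed under each $f_j$, since
$(\varphi\times1)\cdot(\varphi'\times j)=f_j(\varphi,\varphi')\times0$.

(B) Let the variables of a term range over $B\times\{0\}$. Every subterm then
has a constant second component. By induction, its first component is a term
operation of $\alg B$. If the whole term is idempotent, its second component is
$0$ and its first component is idempotent, hence a projection.
\end{proof}

\paragraph{One binary and one unary operation.}
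The groupoid $G_K(\alg B)$ is never primal, because equality of second
components is a congruence. For primality we use instead the classical matrix
power construction (see \cite{Tay75}). Let $H(\alg B)$ be the algebra on $B^k$
with the operations
\[
x\circ y=(x_2,\dots,x_k,y_1),\qquad\qquad
u(x)=(f_1(x_1,x_2),\dots,f_k(x_1,x_2)).
\]

\begin{lemma}\label{lem:power}
{\rm(A)} If $\alg B$ is primal, then so is $H(\alg B)$.
{\rm(B)} If $H(\alg B)$ has a Mal'cev polynomial operation, then so does
$\alg B$.
\end{lemma}
\begin{proof}
(A) Fix $l$, and let $\mathcal C$ be the set of maps $B^{kl}\to B$ that occur
as a component of an $l$-ary term operation of $H(\alg B)$. Since $x\circ x$
rotates the components, each member of $\mathcal C$ occurs as a first
component. If $t_1,\dots,t_k$ have first components $h_1,\dots,h_k$, then
\[
(\cdots((t_1\circ t_1)\circ t_2)\cdots)\circ t_k=(h_1,\dots,h_k).
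\]
So every $k$-tuple of members of $\mathcal C$ is a term operation. Applying $u$
to such tuples shows that $\mathcal C$ is closed under $f_1,\dots,f_k$. It also
contains the $kl$ projections. As $\alg B$ is primal, $\mathcal C$ contains all
maps $B^{kl}\to B$, and the claim follows.

(B) Each component of a polynomial operation of $H(\alg B)$ is a polynomial
operation of $\alg B$. Let $p$ be a Mal'cev polynomial operation of
$H(\alg B)$. The first component of $p((x,\dots,x),(y,\dots,y),(z,\dots,z))$ is
then a Mal'cev polynomial operation of $\alg B$.
\end{proof}

\subsection{The Lower Bounds}

Let $L$ be \exptime-complete. We may then take $S$ polynomial in
Theorem~\ref{thm:cks}, so $m$ is polynomial in $|w|$. For any $N=O(m)$, the
tables of $\alg A_w$ are computed from (\ref{eq:leaf})--(\ref{eq:gate}) in
polynomial time. The number $k=|R|+2$ of basic operations does not depend on
$w$. Hence the tables of $H(\alg A_w)$, and of $G_K(\alg A_w)$ for fixed $K$,
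are also computable in polynomial time. We can now prove the main results.

\begin{theorem}\label{thm:primal}
Primality, quasiprimality and functional completeness of finite algebras are
\exptime-complete, even for algebras with one binary and one unary operation.
\end{theorem}
\begin{proof}
The upper bounds are in Theorem~\ref{thm:upper}. Take $N=m+2$. If $w\in L$,
then $H(\alg A_w)$ is primal by Lemmas~\ref{lem:accept} and \ref{lem:power}(A),
so it has all three properties. If $w\notin L$, it has no Mal'cev polynomial
operation by Lemmas~\ref{lem:reject} and \ref{lem:power}(B), so it has none of
them.
\end{proof}

\begin{theorem}\label{thm:malcev}
For every proper idempotent Mal'cev condition, deciding whether a finite
algebra satisfies it is \exptime-hard, even for groupoids. If the condition is
strong, the problem is \exptime-complete. In particular, the existence of a
Mal'cev, majority, minority or Pixley term is \exptime-complete. The existence
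of a near unanimity term or of a cube term is \exptime-complete as well.
\end{theorem}
\begin{proof}
The upper bounds are in Theorem~\ref{thm:upper}. Since the condition is proper,
one of its disjuncts $\Sigma$ is satisfied by operations on a set of some size
$D\ge2$. Taking direct powers, the same is true for every size that is a power
of $D$. Let $N$ be the least power of $D$ with $N\ge m+2$, and let $K$ be the
least power of $D$ with $K>k$. We map $w$ to $G_K(\alg A_w)$.

Let $w\in L$. Choose interpretations of the symbols that satisfy $\Sigma$ on
$A$ and on $\Z_K$. Their products satisfy $\Sigma$ on $A\times\Z_K$, and they
are term operations by Lemmas~\ref{lem:accept} and \ref{lem:groupoid}(A).

Let $w\notin L$, and suppose that $G_K(\alg A_w)$ satisfies some disjunct. The
term operations that witness this are idempotent. By Lemmas~\ref{lem:reject}
and \ref{lem:groupoid}(B), they restrict to projections on $A\times\{0\}$. The
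disjunct is therefore trivial, which is excluded.
\end{proof}

Other choices of the space bound give two more results.

\begin{theorem}\label{thm:further}
\begin{enumerate}
\item Over every fixed signature, primality of $N$-element algebras is
decidable in time $2^{O(N)}$. For some fixed signature and some
$\varepsilon>0$, it is not decidable in time $O(2^{\varepsilon N})$.
\item For algebras on $\{0,1\}^b$ whose operations are given by Boolean
circuits, primality and the existence of a Mal'cev term or of a majority term
are \twoexptime-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The upper bound is in Theorem~\ref{thm:upper}. By the time hierarchy
theorem, some language $L$ is decidable in time $2^{O(\ell)}$ but not in time
$O(2^{\ell})$. Take $S(\ell)=\ell+2$ and $N=m+2$. There is a constant $\lambda$
with $N\le\lambda|w|$ for all nonempty $w$. By Lemmas~\ref{lem:accept} and
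\ref{lem:reject}, the algebra $\alg A_w$ is primal if and only if $w\in L$. A
primality test in time $O(2^{N/\lambda})$ would thus decide $L$ in time
$O(2^\ell)$.

(2) For the upper bound, we expand the circuits into tables of exponential size
and apply Theorem~\ref{thm:upper}. For the lower bound, let $L$ be
\twoexptime-complete and take $S=2^P$ for a suitable polynomial $P$. Let
$N=2^b$ be the least power of two with $N\ge m+2$. Then $b$ is polynomial in
$|w|$, and tape positions are now written in binary, as in \cite{EIP20}.

Given $w$ and two $b$-bit arguments, each basic operation of $\alg A_w$ can be
evaluated in polynomial time. For $e$ and $g$, this needs arithmetic on $b$-bit
numbers and at most one lookup in $w$. For $f_r$, we recover the only candidate
for $v$ from the first argument, as in Lemma~\ref{lem:views}(3), and check
(\ref{eq:rule}). Circuits for these operations can therefore be built in
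polynomial time. By Lemmas~\ref{lem:accept} and \ref{lem:reject}, each of the
three properties holds for $\alg A_w$ if and only if $w\in L$.
\end{proof}

\section{Conclusion}

We have determined the complexity of primality and of all idempotent strong
Mal'cev conditions for finite algebras. When $w\notin L$, the relation $\rho$
is a central relation in the sense of Rosenberg \cite{Ros70}. The
\exptime-hardness of his criterion thus already comes from this one family of
relations.

The hypotheses leave little room. By a theorem of Rousseau \cite{Rou67}, a
finite algebra with at least two elements and a single basic operation is
primal if and only if it is simple, has no proper subalgebras and has no
nontrivial automorphisms. This can be checked in polynomial time, because in
the absence of proper subalgebras an automorphism is determined by the image of
one element. So Theorem~\ref{thm:primal} needs its second operation, whereas
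Theorem~\ref{thm:malcev} does not.

Idempotence cannot be dropped from Theorem~\ref{thm:malcev} either. The
nontrivial condition $f(x)\approx f(y)$ holds exactly when every pair of
elements is merged by some unary term operation, and this is a polynomial-time
test. A classification of the conditions that are not idempotent is left open.

\end{document}
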